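\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newenvironment{Proof}{\noindent{\it Proof:}\hspace*{1em}}{\hfill\rule{6pt}{6pt}\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}

\title{On the Angular Resolution of General Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study straight-line drawings, with crossings allowed, in which edges that share a vertex form large angles. In 1990, Formann et al.\ showed that every graph of maximum degree $d$ can be drawn with angular resolution $\Omega(1/d^2)$, and that some cannot be drawn better than $O(\log d/d^2)$. We close this gap. Every $n$-vertex graph of maximum degree $d$ has a drawing with angular resolution $\Omega(\log d/d^2)$, even on an $O(d^4n)\times O(d^4n)$ grid. More generally, in every fixed dimension $k\ge2$ the worst-case angular resolution is $\Theta((\log d/d^2)^{1/(k-1)})$.
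\end{abstract}

\section{Introduction}

Two edges that leave a vertex in almost the same direction are hard to tell apart. The {\em angular resolution} of a straight-line drawing measures this effect: it is the smallest angle between two edges with a common endpoint. A vertex of degree $d$ limits the resolution of a drawing in the plane to $2\pi/d$. This limit is usually out of reach, because moving a vertex also changes the angles at all of its neighbors.

Formann et al.~\cite{formann}, who introduced the notion, proved that resolution $\Omega(1/d^2)$ is attainable for every graph of maximum degree $d$. They also proved that some graphs admit nothing better than $O(\log d/d^2)$. Closing this gap is among the open problems collected by Tamassia~\cite{tamassia}, and to our knowledge neither bound has been improved. We show that the upper bound gives the correct order.

Our starting point is the work of Duncan, Efrat, Erten, Kobourov and Mitchell on simultaneous embedding~\cite{deekm}. They secure one property of a drawing by fixing only part of each vertex's position, and spend the remaining freedom on a second property. For two paths, the $x$-coordinates take care of one path however the vertices slide vertically. For general position, a coarse drawing gives each vertex a small cell. Non-collinear triples stay non-collinear however the vertices move in their cells, and a fine grid inside each cell is used to repair the other triples.

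We apply this scheme to triples that are {\em nearly} collinear. One coordinate of a vertex selects a parabola from a thin stack of parallel parabolas, and the vertex then slides along a short arc of it. Most triples are safe however the vertices slide. For each remaining triple, only two of the three displacements matter, so the repair step is a graph coloring problem. The offsets between the parabolas let us make this graph triangle-free, and triangle-free graphs need a logarithmic factor fewer colors than the greedy bound suggests.

The argument works in any dimension, and we consider two settings.
\begin{itemize}
\item {\bf Drawings in the Plane:} Vertices are distinct points, and edges are segments that contain no vertex other than their endpoints. Edges may cross.
\item {\bf Drawings in Higher Dimensions:} Vertices are placed in $\RR^k$ for a fixed $k\ge3$, under the same rules. Here our drawings have no crossings, while our upper bound holds even if crossings are allowed.
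\end{itemize}
The table compares the earlier bounds known to us on the worst-case resolution with the bounds proved here. The results are asymptotic in $d$, and we do not optimize constants.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{||l|c|c|c||}
\hline
{\bf Space} & {\bf Earlier Lower} & {\bf Earlier Upper} & {\bf This Paper}\\
\hline\hline
$\RR^2$ & $\Omega(1/d^2)$ & $O(\log d/d^2)$ & $\Theta(\log d/d^2)$\\
\hline
$\RR^3$ & $\Omega(1/d)$ & $O(1/\sqrt d)$ & $\Theta(\sqrt{\log d}/d)$\\
\hline
$\RR^k$, $k\ge4$ & $\Omega(d^{-2/(k-1)})$ & $O(d^{-1/(k-1)})$ & $\Theta((\log d/d^2)^{1/(k-1)})$\\
\hline\hline
\end{tabular}
\end{center}

\section{Previous Work}

The lower bound of Formann et al.~\cite{formann} colors the square $G^2$ of the graph and places the color classes at equally spaced points of a circle. Their upper bound uses random graphs. Goodrich and Pszona~\cite{gp} replace the circle by a sphere to obtain $\Omega(1/d)$ in three dimensions, and note the upper bound $O(1/\sqrt d)$ given by packing spherical caps. The earlier bounds in the last row of the table are the immediate extensions of their two arguments.

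Alon and Mohar~\cite{am} show that $G^2$ can be colored with $O(d^2/\log d)$ colors when $G$ has girth at least seven. For such graphs the circle construction already gives resolution $\Omega(\log d/d^2)$. In general, however, better colorings of $G^2$ do not exist: a $d$-regular incidence graph of a projective plane needs $d^2-d+1$ colors.

Crossing-free drawings of planar graphs pose a different problem; see Malitz and Papakostas~\cite{mp}, Garg and Tamassia~\cite{gt}, and Miyata~\cite{miyata}. Schaefer~\cite{schaefer} shows that testing the angular resolution of a given graph is $\exists\RR$-complete.

Several ideas besides those of~\cite{deekm} enter our proof. Koml\'os, Pintz and Szemer\'edi~\cite{kps} gain a logarithmic factor in Heilbronn's triangle problem by observing that the bad triples of a random point set form few short cycles. Alon, Krivelevich and Sudakov~\cite{aks} use the Local Lemma to reduce a locally sparse coloring problem to the triangle-free case. That case is the theorem of Johansson~\cite{johansson}, sharpened by Molloy~\cite{molloy}. We need Bernshteyn's extension~\cite{bernshteyn} to the correspondence colorings of Dvo\v{r}\'ak and Postle~\cite{dp}. Delcourt and Postle~\cite{delcourt} obtain logarithmic gains for much more general systems of sparse conflicts; we do not need their theorem. Finally, we round to the grid with the modular parabola, which is used in~\cite{deekm} and goes back to Erd\H{o}s (see~\cite{roth}). Its three-dimensional form appears in Cohen et al.~\cite{celr}.

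\section{Drawings With Large Angles}

Throughout, $k\ge2$ is fixed and $m=k-1$. Constants in asymptotic notation depend only on $k$, and logarithms are natural. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the maximum norm. This section proves our main result.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Every $n$-vertex graph of maximum degree at most $d$ has a straight-line drawing in $\RR^k$ with angular resolution $\Omega((\log d/d^2)^{1/m})$. The vertices can be taken in general position on an integer grid of side $O(d^{4/m}n)$.
\end{theorem}

We treat each path of two edges as a triangle and make all three of its angles large.

\begin{definition}
A triple system $\cT$ is a family of 3-element subsets of a finite set $V$. The degree of a vertex is the number of triples containing it. The codegree $\lambda_{ab}$ of a pair $ab$ is the number of triples containing both $a$ and $b$. A {\bf $\theta$-placement} of $\cT$ is a map from $V$ to a ball of radius $O(1)$ in $\RR^k$ that sends every triple to a triangle whose angles and side lengths are all at least $\theta$.
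\end{definition}

A placement need not be injective; we separate the vertices at the end. We begin with the bound given by the argument of~\cite{formann,gp}.

\begin{lemma}\label{lem:sphere}
A triple system with degrees at most $\Delta$ has an $\Omega(\Delta^{-1/m})$-placement.
\end{lemma}

\begin{Proof}
Greedily color $V$ with $2\Delta+1$ colors so that every triple receives three colors. Send the colors to points of the unit sphere at mutual distances $\Omega(\Delta^{-1/m})$. Each triangle is inscribed in a circle of radius at most 1, so the sine of each angle is at least half the length of the opposite side.
\end{Proof}

We can do better when the codegrees are small compared with the degrees.

\begin{theorem}\label{thm:triples}
Let $\Delta$ be an integer and $2\le f\le\Delta$. A triple system with degrees at most $\Delta$ and codegrees at most $\Delta/f$ has an $\Omega((\log f/\Delta)^{1/m})$-placement.
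\end{theorem}

We prove Theorem~\ref{thm:triples} in the next three subsections and then deduce Theorem~\ref{thm:main}. By Lemma~\ref{lem:sphere}, we may assume that $f$ exceeds any given constant depending on $k$.

\subsection{Sliding Along Paraboloids}

We use the parameters
\[
R=\lfloor f^{1/(100m^2)}\rfloor,\quad L=R^m,\quad D=\lfloor\tfrac12L\log L\rfloor,\quad \gamma=R^{-8},\quad \rho=R^{-18}.
\]
Thus $R$ is sufficiently large, and $\rho/\gamma^2=R^{-2}$. Define $q$, the cell size $s$, the grid step $\delta$ and the margin $\sigma$ by
\[
q=\frac{D}{100\Delta}=3(8\sqrt m\,s)^m,\qquad \delta=s/R,\qquad \sigma=Rs.
\]
Then $\delta^m=\Theta(D/(L\Delta))$, so
\begin{equation}\label{eq:delta}
\delta=\Theta\big((\log f/\Delta)^{1/m}\big).
\end{equation}
Since $\Delta s^m\le D$ and $\Delta\ge R^{100m^2}$, we also have
\begin{equation}\label{eq:sizes}
D\le R^{m+1}\le R^{2m},\qquad \Delta\sigma^m\le R^{2m+1},\qquad s\le R^{-98}.
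\end{equation}

For $x\in\RR^m$ and $z\in[0,1]$ let
\[
\Gamma(x,z)=(x,\ |x|^2+\rho z)\in\RR^k.
\]
For fixed $z$ this is a paraboloid, and in the plane it is a parabola. A {\em coarse drawing} assigns to each vertex $v$ a pair $\omega_v=(x_v,z_v)\in[0,1]^m\times[0,1]$ and places $v$ at $p_v=\Gamma(x_v,z_v)$. The vertex will later receive a {\em shift} $t_v$ from the fine grid
\[
Q=\{0,\delta,\dots,(R-1)\delta\}^m,
\]
which has $L$ points. Its final position is $p'_v=\Gamma(x_v+t_v,z_v)$. All these points lie in a ball of radius $O(1)$, and $|p'_v-p_v|=O(s)$.

Probabilities refer to a coarse drawing in which the $\omega_v$ are independent and uniform. The map $\Gamma$ is injective with Jacobian $\rho$, so each $p_v$ has density at most $1/\rho$ in $\RR^k$.

Call a triple {\em narrow} if $|x_u-x_v|<2\gamma$ for all three of its pairs $uv$, and {\em wide} otherwise.

\subsubsection{Narrow Triples}
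Let $c$ be the first vertex of a triple $T$ in some fixed order of $V$. We magnify the picture near $p_c$ by the affine map
\[
A(x,y)=\Big(x-x_c,\ \frac{y-2\langle x_c,x\rangle+|x_c|^2}{\gamma}\Big),
\]
which satisfies
\begin{equation}\label{eq:stretch}
A(\Gamma(x,z))=\Big(x-x_c,\ \frac{|x-x_c|^2+\rho z}{\gamma}\Big).
\end{equation}
We call $T$ {\em flat} if it is narrow and the points $A(p_v)$, $v\in T$, span a triangle of area at most $\sigma\gamma$.

\begin{lemma}\label{lem:narrow}
A given triple is flat with probability $O(1/(R\Delta))$. If a triple is narrow and not flat, then all angles of its final triangle are $\Omega(\delta)$, whatever the shifts.
\end{lemma}

\begin{Proof}
Write $T=\{a,b,c\}$ and condition on $\omega_c$. The points $A(p_a)$ and $A(p_b)$ are independent, with densities at most $\gamma/\rho$. If $T$ is narrow, then by~\eqref{eq:stretch} both lie within $O(\gamma)$ of $A(p_c)$.

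Suppose that $A(p_a)$ is at distance $r$ from $A(p_c)$. For $T$ to be flat, $A(p_b)$ must lie within $2\sigma\gamma/r$ of the line through these two points. This confines it to a set of volume $O(\gamma(\sigma\gamma/r)^m)$. The integral of $r^{-m}$ over a ball of radius $O(\gamma)$ about $A(p_c)$ in $\RR^{m+1}$ is $O(\gamma)$. By~\eqref{eq:sizes}, the probability that $T$ is flat is therefore
\[
O\big((\gamma/\rho)^2\gamma^2(\sigma\gamma)^m\big)=O(R^{4-8m}\sigma^m)=O(R^{5-6m}/\Delta)=O(1/(R\Delta)).
\]

Now let $T$ be narrow and not flat. By~\eqref{eq:stretch}, $|A(p'_v)-A(p_v)|=O(s)$ for $v\in T$. The magnified triangle has sides $O(\gamma)$, so after the shifts its area is at least $\sigma\gamma-O(s\gamma)\ge\sigma\gamma/2$. The linear part of $A^{-1}$ multiplies the last coordinate by $\gamma$ and then applies a shear of distortion $O(1)$. It thus multiplies two-dimensional areas by $\Omega(\gamma)$. The final triangle has area $\Omega(\sigma\gamma^2)$ and sides $O(\gamma)$, so each of its angles has sine $\Omega(\sigma)$.
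\end{Proof}

\subsubsection{Wide Triples}
Write a wide triple as $T=\{a,b,c\}$, where $|x_a-x_b|$ is the smallest of the three distances. Ties, and the order of $a$ and $b$, are settled by the fixed order of $V$. We call $ab$ the {\em base} and $c$ the {\em apex} of $T$. The largest distance is at least $2\gamma$, so the triangle inequality gives $|x_a-x_c|\ge\gamma$ and $|x_b-x_c|\ge\gamma$.

To compare the directions of $p_a$ and $p_b$ from $p_c$, we project both points from $p_c$ onto the paraboloid of $c$. Put $\xi=x_a-x_c$ and $\mu=1+\rho(z_a-z_c)/|\xi|^2$, so that $|\mu-1|\le R^{-2}$. The {\em shadow} of $a$ is
\begin{equation}\label{eq:shadow}
\pi_c(a)=x_c+\mu\xi=x_a+\rho(z_a-z_c)\frac{\xi}{|\xi|^2}.
\end{equation}
Expanding $|x_c+\xi|^2$ and $|x_c+\mu\xi|^2$ gives
\begin{equation}\label{eq:line}
\begin{split}
p_a-p_c&=\big(\xi,\ 2\langle x_c,\xi\rangle+\mu|\xi|^2\big),\\
\Gamma(\pi_c(a),z_c)&=p_c+\mu(p_a-p_c).
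\end{split}
\end{equation}
Define $\pi_c(b)$ in the same way, and let
\[
F_T=\pi_c(a)-\pi_c(b).
\]
We will use the following identity for nonzero vectors, which is checked by squaring:
\begin{equation}\label{eq:inversion}
\left|\frac{\xi}{|\xi|^2}-\frac{\xi'}{|\xi'|^2}\right|=\frac{|\xi-\xi'|}{|\xi|\,|\xi'|}.
\end{equation}
The point of the next lemma is that its hypothesis does not involve the shift of the apex.

\begin{lemma}\label{lem:wide}
Let $T$ be a wide triple with base $ab$. If
\begin{equation}\label{eq:good}
\|F_T+t_a-t_b\|\ge\delta/2,
\end{equation}
then all angles of its final triangle are $\Omega(\delta)$.
\end{lemma}

\begin{Proof}
Primes denote quantities computed after the shifts, with $x'_v=x_v+t_v$. We have $|\xi'-\xi|\le\sqrt m\,s$, and so $|\xi'|\ge|\xi|/2\ge\gamma/2$. By~\eqref{eq:shadow} and~\eqref{eq:inversion},
\[
|\pi'_c(a)-\pi_c(a)-t_a|\le 2\sqrt m\,s\rho/\gamma^2=2\sqrt m\,\delta/R\le\delta/8.
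\]
The same holds for $b$. Hence~\eqref{eq:good} implies $|\pi'_c(a)-\pi'_c(b)|\ge\delta/4$.

Let $(u,\eta)\in\RR^m\times\RR$ be either unit vector along the line $p'_cp'_a$. Since $\mu'=O(1)$, the first equation of~\eqref{eq:line} shows that $|\eta|=O(|u|)$, and so $|u|=\Omega(1)$. The same equation gives
\[
\pi'_c(a)=x'_c+\frac{\eta-2\langle x'_c,u\rangle}{|u|^2}\,u.
\]
On unit vectors with $|u|=\Omega(1)$, the right side is a Lipschitz function of $(u,\eta)$ with constant $O(1)$. The same function gives $\pi'_c(b)$ from either unit vector along $p'_cp'_b$. The two lines therefore form an angle $\Omega(\delta)$. That is, the angle of the final triangle at $p'_c$ has sine $\Omega(\delta)$.

Finally, $|p'_b-p'_c|\ge|x_b-x_c|/2$, while
\[
|p'_a-p'_b|=O(|x_a-x_b|+s+\rho)=O(|x_b-x_c|).
\]
By the law of sines, the angle at $p'_a$ has sine $\Omega(\delta)$. The angle at $p'_b$ is symmetric.
\end{Proof}

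Call a triple {\em critical} if it is wide and $\|F_T\|\le2s$. Since $\|t_a-t_b\|<s$, a wide triple that is not critical satisfies~\eqref{eq:good} for all shifts. We need two bounds on the probability of being critical. Let
\[
h(r)=\frac1\rho\Big(\frac{\sigma}{r}\Big)^m,\qquad h(0)=\infty.
\]

\begin{lemma}\label{lem:critical}
Let $u,v$ be distinct vertices of a triple $T$. For all values of $\omega_u$ and $\omega_v$,
\begin{enumerate}
\item[(i)] $\Pr(T\mbox{ is critical}\mid\omega_v)\le q$, and
\item[(ii)] $\Pr(T\mbox{ is critical}\mid\omega_u,\omega_v)\le h(|p_u-p_v|)$.
\end{enumerate}
\end{lemma}

\begin{Proof}
(i) There are three possibilities for the apex $c$. Fix one, and name the other two vertices $a,b$ so that $a\ne v$; their order does not affect $\|F_T\|$. Condition on everything except $x_a$. On the set where $|x_a-x_c|\ge\gamma$, equations~\eqref{eq:shadow} and~\eqref{eq:inversion} show that $x_a\mapsto\pi_c(a)$ is the identity plus a map with Lipschitz constant at most $R^{-2}$. It thus shrinks no distance by more than a factor of 2. The values of $x_a$ in this set with $\|\pi_c(a)-\pi_c(b)\|\le2s$ consequently form a set of diameter at most $8\sqrt m\,s$. Its volume is at most $(8\sqrt m\,s)^m=q/3$.

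(ii) Suppose that $T$ is critical with base $ab$ and apex $c$. The points $\Gamma(\pi_c(a),z_c)$ and $\Gamma(\pi_c(b),z_c)$ are at distance $O(s)$. By~\eqref{eq:line}, the second lies on the line $p_cp_b$, and the first is $p_c+\mu(p_a-p_c)$ with $\mu\ge1/2$. So $p_a$ is within $O(s)$ of that line, and the triangle $p_ap_bp_c$ has area $O(s)$.

Given two of its corners at distance $r>0$, the third must then lie within $O(s/r)$ of the line through them, inside a ball of radius $O(1)$. This has probability $O((s/r)^m/\rho)$, which is at most $h(r)$ because $R$ is large.
\end{Proof}

\subsection{Choosing the Coarse Drawing}

The number of vertices is not bounded in terms of $\Delta$, so we use the Lov\'asz Local Lemma in the following form.

\begin{lemma}\label{lem:lll}
Consider finitely many events, where each event $E$ is determined by the independent variables $\omega_v$ with $v$ in a nonempty set $S(E)\subseteq V$. Suppose that for every vertex $v$,
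\begin{equation}\label{eq:lll}
\sum_{E:\,v\in S(E)}2^{|S(E)|}\Pr(E)\le\frac12.
\end{equation}
Then with positive probability none of the events occurs.
\end{lemma}

\begin{Proof}
Put $w_E=2^{|S(E)|}\Pr(E)\le1/2$. Let $E'$ range over the events other than $E$ for which $S(E')$ meets $S(E)$. Grouping these by a common vertex and using~\eqref{eq:lll}, we get $\prod_{E'}(1-w_{E'})\ge2^{-|S(E)|}$. Hence $\Pr(E)\le w_E\prod_{E'}(1-w_{E'})$, which is the hypothesis of the general Local Lemma~\cite[Lemma~5.1.1]{as}.
\end{Proof}

A {\em 3-cycle} consists of three triples, every two of which share exactly one vertex, such that the three shared vertices are distinct.

\begin{lemma}\label{lem:coarse}
There is a coarse drawing with the following properties.
\begin{enumerate}
\item[(a)] No triple is flat.
\item[(b)] Any two vertices $a,b$ of a triple satisfy $|p_a-p_b|\ge\sigma$.
\item[(c)] Two critical triples share at most one vertex.
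\item[(d)] No three critical triples form a 3-cycle.
\item[(e)] Every vertex lies in fewer than $D$ critical triples.
\end{enumerate}
\end{lemma}

\begin{Proof}
Let $\varepsilon=D^{-3}$. Call a pair $ab$ with $\lambda_{ab}\ge1$ {\em crowded} if
\[
\lambda_{ab}\,h(|p_a-p_b|)>\varepsilon.
\]
We define five families of bad events. For a fixed vertex $v$, we show that the contribution of each family to the sum in~\eqref{eq:lll} tends to zero as $R$ grows, uniformly in $\cT$ and $\Delta$.

\smallskip\noindent{\em 1. A given triple is flat.}
These events involve three vertices each. By Lemma~\ref{lem:narrow}, they contribute $O(1/R)$.

\smallskip\noindent{\em 2. A given pair is crowded.}
The pair $vb$ is crowded exactly when $|p_v-p_b|<r_b$, where $r_b^m=\lambda_{vb}\sigma^m/(\rho\varepsilon)$. This has probability $O(r_b^{m+1}/\rho)$. By~\eqref{eq:sizes},
\[
\frac{\Delta\sigma^m}{\rho\varepsilon}\le R^{2m+1}R^{18}R^{6m}\le R^{27m}.
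\]
Since $\sum_b\lambda_{vb}\le2\Delta$, we have $\sum_br_b^m\le2R^{27m}$. Since $\lambda_{vb}\le\Delta/f$, we have $r_b\le R^{27-100m}$. The contribution is therefore
\[
O(R^{18}R^{27m}R^{27-100m})=O(R^{45-73m})=O(1/R).
\]

\smallskip\noindent{\em 3. Two given triples that share a pair are both critical, and that pair is not crowded.}
These events involve four vertices each. Choose a triple $T\ni v$ of the event in at most $\Delta$ ways, and the shared pair $ab\subset T$ in three ways. The triple $T$ is critical with probability at most $q$. Now condition on the variables of $T$. If $ab$ is not crowded, then Lemma~\ref{lem:critical}(ii) shows that the expected number of other critical triples containing $ab$ is at most $\varepsilon$. The contribution is at most $2^4\cdot3\Delta q\varepsilon=O(D^{-2})$.

\smallskip\noindent{\em 4. The triples of a given 3-cycle are all critical, and none contains a crowded pair.}
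These events involve six vertices each. Choose a triple $T_1\ni v$ of the cycle in at most $\Delta$ ways. Choose $T_2$, meeting $T_1$ in exactly one vertex, in at most $3\Delta$ ways. By Lemma~\ref{lem:critical}(i), both are critical with probability at most $q^2$.

The third triple consists of a vertex $a\in T_1\setminus T_2$, a vertex $b\in T_2\setminus T_1$, and a vertex outside $T_1\cup T_2$. Condition on the variables of $T_1\cup T_2$. There are four choices of $ab$. For each that is not crowded, the expected number of critical third triples is at most $\varepsilon$, by Lemma~\ref{lem:critical}(ii). The contribution is at most $2^6\cdot12(\Delta q)^2\varepsilon=O(1/D)$.

\smallskip\noindent{\em 5. A given set of $D$ triples, which share one vertex and are otherwise disjoint, are all critical.}
Such an event involves $2D+1$ vertices. Given the variable of the shared vertex, the triples are critical independently, so the event has probability at most $q^D$. To specify an event involving $v$, choose a triple containing $v$, then the shared vertex, and then the other $D-1$ triples. This can be done in at most $3\Delta^D/(D-1)!$ ways. Since $D!\ge(D/e)^D$, the contribution is at most
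\[
2^{2D+1}\cdot3D\,\frac{(\Delta q)^D}{D!}\le6D\Big(\frac{4e}{100}\Big)^D.
\]

For large $R$ the five contributions add up to at most $1/2$. By Lemma~\ref{lem:lll}, some coarse drawing avoids all the bad events. Family~1 gives (a). No pair is crowded, so any two vertices of a triple satisfy $h(|p_a-p_b|)\le1$, which gives (b). As there are no crowded pairs, families 3 and 4 give (c) and (d). By (c), the critical triples through a vertex are otherwise disjoint, so family~5 gives (e).
\end{Proof}

\subsection{Choosing the Shifts}

Bernshteyn~\cite[Theorem~1.3]{bernshteyn} proves that a triangle-free graph of maximum degree $D$ has correspondence chromatic number at most $(1+o(1))D/\log D$. Written out, and with a factor of two to spare, this gives the following statement.

\begin{lemma}[\cite{bernshteyn}]\label{lem:dp}
Let $Q$ be a set of $L$ colors, where $L$ is sufficiently large. Let $H$ be a simple triangle-free graph of maximum degree at most $\frac12L\log L$. For each edge $ab$, let $M_{ab}\subseteq Q\times Q$ be a set of pairs, no two of which agree in their first entry or in their second entry. Then the vertices can be given colors $t_v\in Q$ so that $(t_a,t_b)\notin M_{ab}$ for every edge $ab$.
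\end{lemma}

We can now prove Theorem~\ref{thm:triples}.

\medskip
\begin{Proof}
Fix a coarse drawing from Lemma~\ref{lem:coarse}. Let $H$ be the graph on $V$ whose edges are the bases of the critical triples. By (c), each edge comes from exactly one triple. By (e), all degrees in $H$ are less than $D$. A triangle of $H$ would come from three distinct critical triples. By (c) these would form a 3-cycle, contrary to (d). So $H$ is triangle-free.

For the base $ab$ of a critical triple $T$, let
\[
M_{ab}=\{(t,t')\in Q\times Q:\ \|F_T+t-t'\|<\delta/2\}.
\]
Distinct points of $Q$ are at least $\delta$ apart in the maximum norm. Hence either entry of a pair in $M_{ab}$ determines the other. Lemma~\ref{lem:dp} now provides shifts for which every critical triple satisfies~\eqref{eq:good}.

The other wide triples satisfy~\eqref{eq:good} automatically, and no narrow triple is flat. By Lemmas~\ref{lem:narrow} and~\ref{lem:wide}, all angles of all final triangles are $\Omega(\delta)$. By (b), their sides have length at least $\sigma-O(s)\ge\delta$. The theorem follows from~\eqref{eq:delta}.
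\end{Proof}

\subsection{Drawing a Graph on the Grid}

It remains to deduce Theorem~\ref{thm:main}.

\medskip
\begin{Proof}
Let $\cT$ consist of the vertex sets of the two-edge paths of the graph. A vertex lies in at most $\binom d2+d(d-1)\le2d^2$ triples. The third vertex of a triple containing $a$ and $b$ is adjacent to $a$ or to $b$, so $\lambda_{ab}\le2d$. Theorem~\ref{thm:triples}, with $\Delta=2d^2$ and $f=d$, gives a $\theta$-placement $p'_1,\dots,p'_n$, where we may take $\theta\le1$ and $\theta=\Theta((\log d/d^2)^{1/m})$.

Moving each point by at most $\theta^2/20$ turns each side of a triangle by at most $\arcsin(\theta/10)\le\theta/4$. All angles then remain at least $\theta/2$. Let $N=\lceil20\sqrt k/\theta^2\rceil$, and choose a prime $\ell$ with $n<\ell\le2n$. Place vertex $i$ at the integer point
\[
\ell\,\lfloor Np'_i\rfloor+(i\bmod\ell,\ i^2\bmod\ell,\ \dots,\ i^k\bmod\ell),
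\]
where the floor is taken in each coordinate. After division by $\ell N$, this point is within $\sqrt k/N\le\theta^2/20$ of $p'_i$. So the angular resolution is at least $\theta/2$, and the grid has side $O(\ell N)=O(d^{4/m}n)$.

By the Vandermonde determinant, any $k+1$ or fewer of these points are affinely independent modulo $\ell$, and hence over the reals. In particular, the vertices are distinct and no three are collinear. If $k\ge3$, then no four are coplanar, so no edges cross.
\end{Proof}

\section{Graphs That Force Small Angles}

In the plane, Theorem~\ref{thm:main} matches the upper bound of Formann et al.~\cite{formann}. Like them, we use a random graph, and we show that the theorem is tight in every dimension.

\begin{theorem}\label{thm:upper}
For every $d\ge2$ there is a graph of maximum degree at most $d$ whose straight-line drawings in $\RR^k$ all have angular resolution $O((\log d/d^2)^{1/m})$.
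\end{theorem}

\begin{Proof}
We may assume that $d$ is large, since otherwise a path with two edges will do. Let $J$ be the largest integer for which
\[
M=2k(2J+1)^m\le\frac{d^2}{200k\log d}.
\]
Then $1/J=O((\log d/d^2)^{1/m})$.

We sort the nonzero vectors $w\in\RR^k$ into $M$ classes, some possibly empty. The class of $w$ records the first index $i$ that maximizes $|w_i|$, the sign of $w_i$, and the integers $\lfloor Jw_j/|w_i|\rfloor$ for $j\ne i$. Two vectors of the same class form an angle $O(1/J)$. The class is determined by the signs of the linear forms $Jw_j-lw_i$, where $1\le i,j\le k$ and $l$ is an integer with $|l|\le J$.

Take disjoint sets $U$ and $W$ of $n=d^2$ vertices each. Placing these vertices at distinct points defines a {\em table}, which lists the class of $p_u-p_v$ for all $u\in U$ and $v\in W$. The table is determined by the signs of $K=n^2k^2(2J+1)$ linear forms in $2kn$ variables. An arrangement of at most $K$ hyperplanes in $\RR^r$ has at most $\sum_{i\le r}2^i\binom Ki\le(2K+1)^r$ faces. Since $2K+1\le d^7$, there are at most $d^{14kn}$ tables.

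Let $g=\lfloor d/2\rfloor$. Independently for each $v\in W$, join $v$ to a uniformly random $g$-element subset of $U$. Fix a table and a vertex $v\in W$, and first draw $g$ elements of $U$ with replacement. By Maclaurin's inequality, the probability that their classes at $v$ are all different is largest when the $M$ classes are equally likely. It is therefore at most
\[
\prod_{i=0}^{g-1}\Big(1-\frac iM\Big)\le\exp\Big(-\frac{g(g-1)}{2M}\Big)\le\exp\Big(-\frac{d^2}{10M}\Big)\le d^{-20k}.
\]
The $g$ elements are distinct with probability at least $1/2$. Conditioning on this, we see that the neighbors of $v$ have different classes with probability at most $2d^{-20k}$. The probability that some table has this property at every $v\in W$ is thus at most $d^{14kn}(2d^{-20k})^n=o(1)$.

The degree of a vertex of $U$ is binomial with mean $g$. By Chernoff's bound, some degree exceeds $2g$ with probability at most $ne^{-g/3}=o(1)$. Hence there is a graph of maximum degree at most $d$ such that, in every drawing, some vertex has two edges of the same class. These edges form an angle $O(1/J)$.
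\end{Proof}

\section{Open Problems}

Theorems~\ref{thm:main} and~\ref{thm:upper} determine the worst-case angular resolution up to a constant factor. They leave several questions unanswered.
\begin{itemize}
\item In the plane, does the worst-case resolution, multiplied by $d^2/\log d$, tend to a limit?
\item What is the worst-case resolution in terms of both the maximum degree and the degeneracy? In particular, does degeneracy $O(\log d)$ allow resolution $\Omega(1/d)$ in the plane?
\item How far can the factor $d^4$ in the side of the grid be reduced?
\end{itemize}

\end{document}
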